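\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}
\title{Exact Decay and Smoothness of Symmetric Canonical\\ Quincunx Tight Framelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Jiang, Shen and Zhuang constructed, for every $n\in\N$, a real-valued quincunx tight framelet $\{\phi_n;\psi_1,\psi_2,\psi_3\}$ with symmetry, short support and $n$ vanishing moments. Their computations suggested that this family is arbitrarily smooth. In this paper we prove that it is, and we determine how smooth. For every $n$ we find the exact decay exponent $\nu_n$ of $\wh{\phi_n}$ in closed form. It comes from the frequency $(2\pi/3,0)$ when $n\le14$ and from the frequency $(4\pi/5,2\pi/5)$ when $n\ge15$. The Sobolev and H\"older exponents of $\phi_n$, and all the $L_p$ smoothness exponents of its low-pass filter, equal $\nu_n$ up to an exponentially small error. Consequently they are
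\[
2n\log_2\frac{8}{5+\sqrt5}+\log_2n+\log_2\frac{(3-\sqrt5)\pi}{2}+\mathcal O(1/n).
\]
The growth rate $0.2895\ldots$ is smaller than the rate $0.4150\ldots$ of the underlying one-dimensional filters, although the two families have nearly equal exponents in the range computed so far. We also show that three generators are necessary for these low-pass filters, with no canonical or symmetry assumption on the high-pass filters.
\end{abstract}

\section{Introduction and motivations}

This paper concerns the smoothness and the number of generators of symmetric tight framelets for the quincunx dilation matrix
\[
M:=\begin{bmatrix}1&1\\1&-1\end{bmatrix}.
\]
A \emph{filter} is a finitely supported sequence $u$ on $\Z^d$, and its symbol is $\wh u(\bo):=\sum_ku(k)e^{-ik\cdot\bo}$. Put $\bp:=(\pi,\pi)$. Filters $\{a;b_1,\ldots,b_L\}$ on $\Z^2$ form a \emph{quincunx tight framelet filter bank} if, with $b_0:=a$,
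\begin{equation}\label{tffb}
\sum_{\ell=0}^L|\wh{b_\ell}(\bo)|^2=1,\qquad
\sum_{\ell=0}^L\ol{\wh{b_\ell}(\bo)}\,\wh{b_\ell}(\bo+\bp)=0,\qquad\bo\in\R^2.
\end{equation}
If also $\wh a(0)=1$, then the compactly supported functions given by
\begin{equation}\label{phi}
\wh\phi(\bo):=\prod_{j=1}^\infty\wh a(M^{-j}\bo),\qquad
\wh{\psi_\ell}(M\bo):=\wh{b_\ell}(\bo)\wh\phi(\bo)
\end{equation}
generate a tight frame of $L_2(\R^2)$; see \cite{RS,Han:jcam}. For $L=2s-1$, the bank is \emph{$s$-multiple canonical} (\emph{double canonical} if $s=2$) when
\begin{equation}\label{canon}
\wh{b_{2j+1}}(\bo)=e^{-i\omega_1}\ol{\wh{b_{2j}}(\bo+\bp)},\qquad j=0,\ldots,s-1.
\end{equation}
Let $D_4$ be the group of the eight signed $2\times2$ permutation matrices. A filter $a$ is \emph{$D_4$-symmetric} about $\mathbf c$ if $a(E(k-\mathbf c)+\mathbf c)=a(k)$ for all $k\in\Z^2$ and $E\in D_4$.

With computer graphics in mind, Han, Jiang, Shen and Zhuang \cite{HJSZ} asked for filter banks that combine five features:
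\begin{enumerate}
\item[(F1)] high orders of vanishing moments;
\item[(F2)] a $D_4$-symmetric low-pass filter, and high-pass filters with symmetry;
\item[(F3)] few high-pass filters;
\item[(F4)] short supports, with no high-pass filter longer than the low-pass filter;
\item[(F5)] arbitrarily large smoothness exponents.
\end{enumerate}
Their main construction starts from the interpolatory Deslauriers--Dubuc filter
\[
\wh{a^I_{2n}}(\omega):=\cos^{2n}(\omega/2)\sum_{j=0}^{n-1}\binom{n-1+j}{j}\sin^{2j}(\omega/2)
\]
and uses the low-pass filter $a_n$, denoted there by $a^{2D}_{2n,2n}$, with
\begin{equation}\label{an}
\wh{a_n}(\bo):=\tfrac12e^{-i(\omega_1+\omega_2)/2}\big[U(\omega_1+\omega_2)+U(\omega_1-\omega_2)\big],\qquad U(\omega):=2\wh{a^I_{2n}}(\omega/2)-1.
\end{equation}
By \cite[Theorem 2.1]{HJSZ}, $a_n$ is the only filter supported in $[1-n,n]^2$ that has $2n$ sum rules and $2n$ linear-phase moments with phase $(1/2,1/2)$. It is real-valued and $D_4$-symmetric about this point. By \cite[Theorem 2.2]{HJSZ}, it belongs to a real-valued double canonical bank $\{a_n;b_1,b_2,b_3\}$ with $n$ vanishing moments that has features (F1)--(F4). Feature (F5) was supported only by a table of values for $n\le10$. Moreover, the minimality of $L=3$ was proved only for banks in which $b_1$ has the canonical form.

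Arbitrary smoothness is known for other quincunx systems, at some cost. The orthonormal wavelets of Belogay and Wang \cite{BW} have no symmetry. The arbitrarily smooth symmetric framelets in \cite[Section 4]{HJSZ} have either complex coefficients or eleven generators. See also \cite{SZ} for smooth framelets with three generators, and \cite{Han:jcam,LS} for general constructions.

In one dimension, the model for our problem is the Daubechies family. Cohen and Conze \cite{CC} and Volkmer \cite{V} showed that its Fourier decay is governed by the orbit $\{\pm2\pi/3\}$ of the doubling map; see \cite[Section 7.1]{Dau}. Lau and Sun \cite{LauSun} showed that this orbit gives the Sobolev exponents up to $\mathcal O(1/n)$. Periodic orbits were used for quincunx filters by Cohen and Daubechies \cite{CD}. The one-dimensional arguments begin by removing a factor $\cos^{2n}(\omega/2)$ from the symbol. No such factor is available here, because $\wh{a_n}$ vanishes only to first order along the lines $\omega_1=\pi$ and $\omega_2=\pi$, away from their intersection.

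Our goal is to establish (F5) for the filters $a_n$ in a sharp form. We compute the Fourier decay exponent exactly for every $n$, and the smoothness exponents up to an error $\mathcal O(0.92^n)$. The method is to fold the frequency plane onto a triangle and to construct an explicit piecewise affine sub-action for the folded dilation. Sub-actions are a standard tool of ergodic optimization \cite{J}. Two periodic orbits compete, and the one that is decisive for large $n$ does not come from the one-dimensional filter.

The paper is organized as follows. Section~\ref{sec:sm} states the main theorem and derives it from one family of inequalities, Proposition~\ref{pro:key}. Section~\ref{sec:min} treats the number of generators. Appendix~\ref{sec:app} proves Proposition~\ref{pro:key}. Numbered references to \cite{HJSZ} follow its arXiv version.

\section{Exact decay and smoothness of double canonical quincunx tight framelets}\label{sec:sm}

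We first recall the smoothness exponents. The Sobolev exponent of a function $\phi$ is $\sm(\phi):=\sup\{s:\phi\in H^s(\R^2)\}$, and its H\"older exponent is $\sm_\infty(\phi):=\sup\{s:\phi\in C^s(\R^2)\}$. For a low-pass filter $a$, let $[\mathcal Sv](j):=2\sum_kv(k)a(j-Mk)$, let $\delta$ be the Dirac sequence, and let $\nabla^\mu$ be the backward difference of order $\mu\in\N_0^2$. For $1\le p\le\infty$,
\[
\sm_p(a,M):=\frac2p-2\log_2\max_\mu\lim_{N\to\infty}\|\nabla^\mu\mathcal S^N\delta\|_{l_p}^{1/N},\qquad\sm(a,M):=\sm_2(a,M),
\]
where $\mu$ runs over the multi-indices whose length is the sum rule order of $a$. It is known that $\sm(a,M)\le\sm(\phi)$; see \cite{Han:jat} and \cite[Section 2]{HJSZ}.

Let $\phi_n$ be the refinable function of $a_n$. With $c_j:=2^{-2j-1}\binom{2j}{j}$, define
\begin{equation}\label{G}
G(t)=G_n(t):=\wh{a^I_{2n}}\Big(\frac{\pi(1+t)}2\Big)=\frac12-\sin\frac{\pi t}2\sum_{j=0}^{n-1}c_j\cos^{2j}\frac{\pi t}2,\qquad-1\le t\le1.
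\end{equation}
The second expression is contained in \cite[Proposition 3.1]{HJSZ}. Put
\[
\sigma_n:=-2\log_2\big[G(\tfrac15)-G(\tfrac35)\big],\qquad
\tau_n:=-\log_2\big[G(\tfrac13)\big(1-2G(\tfrac13)\big)\big],\qquad
\nu_n:=\min(\sigma_n,\tau_n),
\]
and
\[
\kappa:=2\log_2\frac8{5+\sqrt5}=0.2895\ldots,\qquad\kappa_0:=\log_2\frac{(3-\sqrt5)\pi}2=0.263\ldots.
\]

\begin{theo}\label{thm:main}
The following statements hold for every positive integer $n$.
\begin{enumerate}
\item[{\rm(i)}] There is a constant $C_n$ such that $|\wh{\phi_n}(\bo)|\le C_n(1+\|\bo\|)^{-\nu_n}$ on $\R^2$. No such estimate holds with an exponent larger than $\nu_n$.
\item[{\rm(ii)}] $\nu_n-1\le\sm(a_n,M)\le\sm(\phi_n)\le\nu_n$.
\item[{\rm(iii)}] The numbers $\sm(\phi_n)$, $\sm_\infty(\phi_n)$ and $\sm_p(a_n,M)$, $1\le p\le\infty$, all lie in the interval $[\nu_n-C\cdot0.92^n,\ \nu_n]$, where $C$ is an absolute constant.
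\item[{\rm(iv)}] $\nu_n=\tau_n$ for $n\le14$, and $\nu_n=\sigma_n$ for $n\ge15$. Moreover, $\nu_n-(\kappa n+\log_2n+\kappa_0)$ is positive for all $n$ and is $\mathcal O(1/n)$.
\end{enumerate}
\end{theo}

Table~\ref{tab:1} compares the theorem with the values computed in \cite{HJSZ}. Those values approach $\tau_n$, and they are also close to the exponents of $a^I_{2n}$. Both of these sequences grow like $n\log_2(4/3)\approx0.415n$. Item (iv) shows that this behaviour does not persist.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$n$&1&2&3&5&10&14&15\\\hline
$\tau_n$&3&3.2186&3.6067&4.5018&6.8374&8.6801&9.1356\\\hline
$\sigma_n$&4&4&4.3596&5.2256&7.2571&8.7438&9.1038\\\hline
$\sm(a_n,M)$&2&3.0365&3.5457&4.4970&6.8374&&\\\hline
\end{tabular}
\caption{The two candidates for $\nu_n$. The last row is taken from \cite[Table 1]{HJSZ}.}\label{tab:1}
\end{table}

To prepare for the proof, we collect some properties of $G$. Differentiating \eqref{G} gives
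\[
G(t)=\int_t^1g(s)\,ds,\qquad g(t):=\pi nc_n\cos^{2n-1}\frac{\pi t}2,\qquad G(-t)=1-G(t).
\]
In particular, $G$ is decreasing and convex on $[0,1]$. We write $h:=g/G=-(\log G)'$, and we shall use the standard bounds $1/(4\sqrt n)\le c_n<1/(2\sqrt{\pi n})$.

\begin{lem}\label{lem:G}
On $[0,1)$ the function $G(t)/\cos^{2n}(\pi t/2)$ is decreasing, $h$ is increasing, and
\begin{equation}\label{h}
\pi n\tan\frac{\pi t}2\le h(t)\le\pi n\Big(\tan^2\frac{\pi t}2+\frac1{n+1}\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $c:=\cos(\pi t/2)$. The substitution $\cos^2(\pi s/2)=c^2w$ gives
\[
G(t)=c_nc^{2n}\int_0^1\frac{nw^{n-1}\,dw}{\sqrt{1-c^2w}},\qquad
\frac{\pi n}{h(t)}=\int_0^1\frac{nw^{n-1}\,dw}{\sqrt{\tan^2(\pi t/2)+1-w}}.
\]
The monotonicity claims and the lower bound follow at once. The upper bound is Jensen's inequality for the probability measure $nw^{n-1}dw$, under which $1-w$ has mean $1/(n+1)$.
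\end{proof}

Thus $G$ is log-concave on $[0,1)$. The functions $1-G$ and $1-2G$ are concave there, so they are log-concave too. Since $h$ increases,
\begin{equation}\label{eps}
G(\tfrac35)\le\epsilon\,G(\tfrac15),\qquad\epsilon:=\frac{g(3/5)}{g(1/5)}=\Big(\frac{\sqrt5-1}2\Big)^{2n-1}.
\end{equation}

Next we fold the frequency plane. Call two frequencies \emph{equivalent} if they are related by a map $\bo\mapsto E\bo+2\pi k$ with $E\in D_4$ and $k\in\Z^2$. The function $m:=|\wh{a_n}|$ is constant on equivalence classes, and $M$ preserves equivalence. Every class meets the triangle
\[
T:=\{\bo:0\le\omega_2\le\omega_1\le\pi\}.
\]
The affine maps
\[
\sL\bo:=M^{-1}\bo,\qquad\sR\bo:=\Big(\pi-\frac{\omega_1-\omega_2}2,\ \pi-\frac{\omega_1+\omega_2}2\Big)
\]
send $T$ onto its two halves $\{\omega_1+\omega_2\le\pi\}$ and $\{\omega_1+\omega_2\ge\pi\}$, respectively. Both $M\sL\bo$ and $M\sR\bo$ are equivalent to $\bo$. On $T$ we use the coordinates
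\[
z=(x,y),\qquad x:=1-\frac{\omega_1}\pi,\qquad y:=1-\frac{\omega_1+\omega_2}{2\pi}.
\]
Then $T=\{0\le x\le y\le(1+x)/2\}$, and
\[
\sL(x,y)=\Big(y,\frac{1+x}2\Big),\qquad\sR(x,y)=\Big(y-x,\frac{1-x}2\Big),\qquad
\Delta:=\sR T=\{0\le x\le y\le\tfrac12\}.
\]
By \eqref{an} we have $m(x,y)=G(1-2y)-G(1-2y+2x)$. Hence $0\le m\le1$, and $m>0$ whenever $x>0$. Using the convexity of $G$, we also get
\begin{equation}\label{m}
\begin{split}
m(\sR z)&=G(x)-G(2y-x)\le G(x),\\
m(\sL z)&=1-G(x)-G(2y-x)\le\min\big(1-G(x),\,1-2G(y)\big).
\end{split}
\end{equation}

Two periodic orbits matter. The point $z=(1/5,2/5)$, that is $\bo=(4\pi/5,2\pi/5)$, is fixed by $\sR$. The points $z=(1/3,2/3)$ and $z=(1/3,1/3)$, that is $\bo=(2\pi/3,0)$ and $\bo=(2\pi/3,2\pi/3)$, form a cycle. The geometric means of $m$ along these two orbits are
\[
\lambda_0:=2^{-\sigma_n/2}\quad\mbox{and}\quad\lambda_1:=2^{-\tau_n/2}.
\]
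We put $\lambda:=\max(\lambda_0,\lambda_1)=2^{-\nu_n/2}$. Our task is to show that no orbit away from the origin does better.

We cut backward orbits at their visits to $\Delta$. Write $\sL^rz=(x_r,x_{r+1})$, so that $x_0=x$, $x_1=y$ and $x_{r+2}=(1+x_r)/2$. For $r\ge0$ let
\begin{equation}\label{Phi}
\Phi_rz:=\sR\sL^rz=\Big(x_{r+1}-x_r,\ \frac{1-x_r}2\Big)\in\Delta,
\end{equation}
and define
\[
W_0(z):=m(\sR z),\qquad W_r(z):=G(x_r)\prod_{j=1}^rm(\sL^jz),\quad r\ge1.
\]
By \eqref{m}, $W_r(z)$ bounds the product of $m$ over the $r+1$ points $\sL z,\ldots,\sL^rz,\Phi_rz$.

\begin{pro}\label{pro:key}
Let $n\ge2$. Then $\lambda>2^{-n}$, and there is a continuous function $V$ on $\Delta$ such that
\[
\theta_r:=\sup_{z\in\Delta}\lambda^{-r-1}W_r(z)e^{V(z)-V(\Phi_rz)}\le1\qquad\mbox{for all }r\ge0.
\]
Moreover, $\Theta:=1+\sum_{r\ge1}\theta_r=1+\mathcal O(0.92^n)$.
\end{pro}

The proof is in Appendix~\ref{sec:app}. We now deduce the main theorem.

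\begin{proof}[Proof of Theorem~\ref{thm:main}]
Below, $C_n$ denotes a positive constant that depends only on $n$. Put $P_N(\bo):=\prod_{j=0}^{N-1}m(M^j\bo)$. Then
\begin{equation}\label{PN}
|\wh{\phi_n}(M^N\bo)|=P_N(\bo)|\wh{\phi_n}(\bo)|,\qquad
|\wh{\nabla^\mu\mathcal S^N\delta}(\bo)|=2^NP_N(\bo)\prod_{j=1}^2|1-e^{-i\omega_j}|^{\mu_j}.
\end{equation}

\emph{Step 1: upper bounds for the exponents.}
Let $\bo_*:=(4\pi/5,2\pi/5)$ if $\lambda=\lambda_0$, and $\bo_*:=(2\pi/3,0)$ otherwise. Then $P_N(\bo_*)=\lambda^N$ for even $N$. The points $M^{-j}\bo_*$ lie in $T$ and have $x>0$, so $\wh{\phi_n}(\bo_*)\ne0$. Since $\|M^N\bo_*\|=2^{N/2}\|\bo_*\|$, \eqref{PN} shows that the exponent in (i) cannot be increased.

If $\phi_n\in H^s$ with $s\ge0$, write $\phi_n=\chi\phi_n$ with $\chi\in C_c^\infty$. The Cauchy--Schwarz inequality applied to $\wh\chi*\wh{\phi_n}$ gives $\wh{\phi_n}(\bo)=\mathcal O(\|\bo\|^{-s})$. Thus $\sm_\infty(\phi_n)\le\sm(\phi_n)\le\nu_n$.

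The sequence $\nabla^\mu\mathcal S^N\delta$ has at most $C_n2^N$ nonzero entries. H\"older's inequality therefore gives
\[
\sm_\infty(a_n,M)\le\sm_p(a_n,M)\le\sm_1(a_n,M).
\]
Take $\mu_2=0$ and evaluate \eqref{PN} at $\bo_*$. This gives $\|\nabla^\mu\mathcal S^N\delta\|_{l_1}\ge(2\lambda)^N/C_n$ for even $N$, and hence $\sm_1(a_n,M)\le\nu_n$.

\emph{Step 2: estimates for $P_N$.}
Let $n\ge2$ and $Q_N(\bo):=\|\bo\|^{2n}P_N(\bo)$. We claim that
\begin{equation}\label{QN}
\sup_{[-\pi,\pi]^2}Q_N\le C_n\lambda^N,\qquad\int_{[-\pi,\pi]^2}Q_N\le C_n2^{-N}(\lambda\Theta)^N.
\end{equation}
By symmetry it suffices to work on $T$. The images of $T$ under the $2^N$ compositions $S=S_N\cdots S_1$ with $S_j\in\{\sL,\sR\}$ tile $T$. Each composition has Jacobian $2^{-N}$ in absolute value, and
\[
P_N(Sz)=\prod_{j=1}^Nm(S_j\cdots S_1z).
\]
If $S\ne\sL^N$, we can write uniquely $S=\sL^s\Phi_{r_k}\cdots\Phi_{r_1}\Phi_{r_0}$ with $k,s\ge0$. We estimate three parts separately.
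\begin{itemize}
\item The block $\Phi_{r_0}$ contributes at most $G(x_{r_0})\le C_n(1-x_{r_0})^{2n}\le C_n2^{-nr_0}$.
\item The blocks $\Phi_{r_1},\ldots,\Phi_{r_k}$ start in $\Delta$. The values of $V$ telescope, so these blocks contribute at most $C_n\prod_{i=1}^k\lambda^{r_i+1}\theta_{r_i}$.
\item The last $s$ factors are at most $1$, and the frequency $\bo=Sz$ satisfies $\|\bo\|^{2n}\le C_n2^{-ns}$.
\end{itemize}
With $\zeta:=2^{-n}/\lambda<1$, we conclude that
\[
Q_N(Sz)\le C_n\lambda^N\zeta^{r_0+s}\theta_{r_1}\cdots\theta_{r_k}.
\]
Likewise $Q_N(\sL^Nz)\le C_n\lambda^N\zeta^N$. This proves the first estimate in \eqref{QN}.

For the second, let $Z_J$ be the sum of $\theta_{r_1}\cdots\theta_{r_k}$ over all sequences with $\sum_i(r_i+1)=J$. Then $Z_0=1$ and $Z_J=\sum_{r<J}\theta_rZ_{J-r-1}$, so $Z_J\le\Theta^J$ by induction. Summing the geometric series in $r_0$ and $s$ gives $\sum_SQ_N(Sz)\le C_n(\lambda\Theta)^N$. Integration over $z\in T$ completes the proof of \eqref{QN}.

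\emph{Step 3: items {\rm(i)--(iii)}.}
Let $n\ge2$. Every $\xi$ with $\|\xi\|\ge1$ has the form $M^N\bo$ with $N\ge0$ and $1\le\|\bo\|<\sqrt2$. As $|\wh{\phi_n}|\le1$, \eqref{PN} and \eqref{QN} give
\[
|\wh{\phi_n}(\xi)|\le C_n\lambda^N\le C_n\|\xi\|^{-\nu_n},\qquad
\int_{2^{N/2}\le\|\xi\|<2^{(N+1)/2}}|\wh{\phi_n}(\xi)|\,d\xi\le C_n(\lambda\Theta)^N.
\]
The first inequality proves (i). The second shows that $\|\xi\|^s\wh{\phi_n}(\xi)$ is integrable for $0\le s<\nu_n-2\log_2\Theta$. Hence $\sm_\infty(\phi_n)\ge\nu_n-2\log_2\Theta$.

If $|\mu|\ge2n$, then $|\wh{\nabla^\mu\mathcal S^N\delta}|\le2^{|\mu|+N}Q_N$ on $[-\pi,\pi]^2$. Parseval's identity and Fourier inversion now give
\[
\|\nabla^\mu\mathcal S^N\delta\|_{l_2}\le C_n(2\lambda)^N,\qquad\|\nabla^\mu\mathcal S^N\delta\|_{l_\infty}\le C_n(\lambda\Theta)^N.
\]
Therefore $\sm(a_n,M)\ge\nu_n-1$ and $\sm_\infty(a_n,M)\ge\nu_n-2\log_2\Theta$. Together with Step~1, this proves (ii) and (iii) for $n\ge2$.

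For $n=1$ we have $\nu_1=3$ and $|\wh{\phi_1}(\bo)|=\prod_t|\sin(t/2)/(t/2)|$, where $t$ runs over $\omega_1$, $\omega_2$ and $\omega_1\pm\omega_2$. At least three of these four numbers are comparable to $\|\bo\|$, which gives (i). Item (ii) follows from $\sm(a_1,M)=2$ \cite[Example 2.1]{HJSZ}, and (iii) holds after enlarging $C$.

\emph{Step 4: item {\rm(iv)}.}
By \eqref{h} and Stirling's formula, for fixed $0<t<1$,
\begin{equation}\label{asy}
G_n(t)=\frac{\cos^{2n}(\pi t/2)}{2\sqrt{\pi n}\,\sin(\pi t/2)}\big(1-\mathcal O(1/n)\big),
\end{equation}
and the last factor is smaller than $1$. We have $\cos^2(\pi/10)=(5+\sqrt5)/8$ and $4\sin^2(\pi/10)=(3-\sqrt5)/2$. Hence, by \eqref{eps}, $\sigma_n-(\kappa n+\log_2n+\kappa_0)$ is positive and is $\mathcal O(1/n)$. Also $\tau_n>n\log_2\frac43+\frac12\log_2(\pi n)$, so
\[
\tau_n-(\kappa n+\log_2n+\kappa_0)>\tfrac18n-\tfrac12\log_2n+0.56>0.
\]

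It remains to compare $\sigma_n$ with $\tau_n$. Evaluation of \eqref{G} gives $G(1/5)^2<0.96\lambda_1^2$ for $n=1,\ldots,14$, so $\lambda_0<\lambda_1$ for these $n$. It also gives $G_{15}(1/5)=0.04263\ldots$ and $G_{15}(1/3)=0.001784\ldots$, so that $G_{15}(1/5)^2>1.01\,G_{15}(1/3)$. For $0<t<1$, \eqref{G} and the binomial series yield
\[
G_n(t)=\sin\frac{\pi t}2\sum_{j\ge n}c_j\cos^{2j}\frac{\pi t}2,\qquad\mbox{whence}\qquad
\frac{2n+1}{2n+2}\le\frac{G_{n+1}(t)}{G_n(t)\cos^2(\pi t/2)}\le1.
\]
Since $(31/32)^2\cos^4(\pi/10)>3/4$, the ratio $G_n(1/5)^2/G_n(1/3)$ increases for $n\ge15$. By \eqref{eps}, $\lambda_0^2>1.01(1-\epsilon)^2G(1/3)>\lambda_1^2$ for all $n\ge15$.
\end{proof}

\section{Symmetric quincunx tight framelets with the minimum number of generators}\label{sec:min}

The bound $L\ge3$ in \cite{HJSZ} assumes that $b_1$ is canonical. By analogy with the one-dimensional theory in \cite{HM}, it was suggested there that three is also the smallest number for symmetric banks in general. We remove the canonical assumption for the filters $a_n$. We also prove the suggested bound for all real-valued banks with a $D_4$-symmetric low-pass filter whose high-pass filters have centres of symmetry.

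\begin{theo}\label{thm:min}
Let $\{a;b_1,\ldots,b_L\}$ be a quincunx tight framelet filter bank with $\wh a(0)=1$. Then $L\ge3$ in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $a=a_n$ for some $n\in\N$, and $b_1,\ldots,b_L$ are arbitrary complex-valued filters;
\item[{\rm(ii)}] all the filters are real-valued, $a$ is $D_4$-symmetric about some point, and each $b_\ell$ is symmetric or antisymmetric about some point.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that $L\le2$. After adding zero filters we may take $L=2$. Let $\mathbf a$ be the row $[\wh a(\bo),\wh a(\bo+\bp)]$, and let $\mathbf B$ be the matrix with rows $[\wh{b_\ell}(\bo),\wh{b_\ell}(\bo+\bp)]$, $\ell=1,2$. Then \eqref{tffb} reads $\mathbf B^*\mathbf B=I_2-\mathbf a^*\mathbf a$. Hence $q:=\det\mathbf B$ satisfies
\[
|q(\bo)|^2=D(\bo):=1-|\wh a(\bo)|^2-|\wh a(\bo+\bp)|^2,\qquad q(\bo+\bp)=-q(\bo).
\]
In particular, every frequency $k$ that occurs in $q$ has $k_1+k_2$ odd.

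(i) Since $U(\omega+2\pi)=-U(\omega)$, we have
\[
D(\bo)=1-\tfrac12\big[U(\omega_1+\omega_2)^2+U(\omega_1-\omega_2)^2\big].
\]
Here $U^2$ is a real trigonometric polynomial of degree exactly $2n-1$. So the Newton polygon of $D$ is the square $[1-2n,2n-1]^2$. It also equals $K-K$, where $K$ is the Newton polygon of $q$. Every edge of $K$ is parallel to an edge of $K-K$, so $K$ is a square of side $2n-1$ with sides parallel to the axes. Two adjacent vertices of $K$ then have coordinate sums of different parity, a contradiction.

(ii) The centre $\mathbf c$ of $a$ lies in $\Z^2$ or in $(1/2,1/2)+\Z^2$. Thus $(k-\mathbf c)\cdot\bp\in\pi\Z$ for all $k\in\Z^2$. Consequently
\[
H(\bo):=e^{i\mathbf c\cdot\bo}\wh a(\bo)=\sum_ka(k)\cos((k-\mathbf c)\cdot\bo)
\]
and $H(\bo+\bp)$ are both cosine sums with real coefficients. In particular, the term $\ell=0$ in the second identity of \eqref{tffb} is an even function of $\bo$.

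For $\ell=1,2$ we have $\wh{b_\ell}(-\bo)=\pm e^{2i\mathbf c_\ell\cdot\bo}\wh{b_\ell}(\bo)$ with $2\mathbf c_\ell\in\Z^2$. The $\ell$th term in that identity is therefore even or odd according to the sign $e_\ell:=e^{2i\mathbf c_\ell\cdot\bp}$. If $e_1\ne e_2$, then the only odd term must vanish, so one of $b_1,b_2$ is zero and $q=0$. If $e_1=e_2$, then $q(-\bo)=\pm e^{2i(\mathbf c_1+\mathbf c_2)\cdot\bo}q(\bo)$. In both cases $f(\bo):=e^{i(\mathbf c_1+\mathbf c_2)\cdot\bo}q(\bo)$ is even or odd. As $q$ has real coefficients, $D(\bo)=f(\bo)f(-\bo)=\pm f(\bo)^2$.

Let $E$ be the rotation through $\pi/2$. Since $D\circ E=D$ and $f$ is analytic, $f\circ E=\pm f$. Applying this twice shows that $f$ is even. So $f$ is also a cosine sum with real coefficients, and
\[
H(\bo)^2+H(\bo+\bp)^2+f(\bo)^2=1.
\]
This identity extends to $\bo\in i\R^2$, where all three functions are real. Thus $H$ is bounded on $i\R^2$, which forces it to be constant. Then $H\equiv1$ and $|q|^2=D=-1$, a contradiction.
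\end{proof}

The bank with $n=1$ in \cite[Example 2.1]{HJSZ} satisfies both (i) and (ii) and has $L=3$. Combining our two theorems, we obtain the following result. Its second item lowers from eleven \cite[Theorem 4.4]{HJSZ} to five the number of real-valued high-pass filters in an arbitrarily smooth canonical bank with symmetry in both coordinate directions.

\begin{cor}
Let $n\in\N$.
\begin{enumerate}
\item[{\rm(i)}] The real-valued double canonical bank $\{a_n;b_1,b_2,b_3\}$ of \cite[Theorem 2.2]{HJSZ} has the fewest high-pass filters among all quincunx tight framelet filter banks with low-pass filter $a_n$.
\item[{\rm(ii)}] There is a real-valued $3$-multiple canonical bank $\{a_n;b_1,\ldots,b_5\}$ in which every $b_\ell$ has $n$ vanishing moments, is supported in a translate of $[1-n,n]^2$, and is symmetric or antisymmetric about both a horizontal and a vertical line.
\end{enumerate}
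In both cases all the functions in \eqref{phi} have Sobolev exponent larger than $\kappa n+\log_2n-0.74$. In particular, the family in {\rm(i)} has all the features {\rm(F1)--(F5)}.
\end{cor}

\begin{proof}
Item (i) is Theorem~\ref{thm:min}(i). For (ii), the Fej\'er--Riesz lemma gives a real filter $v$ supported in $[1-n,n]$ with $|\wh v|^2=1-U^2$. Put $v_\pm:=(v\pm v(1-\cdot))/2$, so that $|\wh{v_+}|^2+|\wh{v_-}|^2=1-U^2$. As in \cite{HJSZ}, define $b_2$ and $b_4$ by the symbols
\[
\tfrac12\big[\wh{v_\pm}(\omega_1+\omega_2)+\wh{v_\pm}(\omega_1-\omega_2)e^{-i\omega_2}\big],
\]
and define $b_1,b_3,b_5$ by \eqref{canon}. The second identity in \eqref{tffb} follows from \eqref{canon}. The first holds because $\sum_{\ell=2}^5|\wh{b_\ell}|^2=D$. The function $e^{i\omega/2}\wh{v_\pm}(\omega)$ is even or odd, which gives the symmetry, and the claim on supports is clear. Finally, $|\wh{b_\ell}(\bo)|^2\le1-|\wh{a_n}(\bo)|^2=\mathcal O(\|\bo\|^{2n})$ gives the vanishing moments.

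Each $\psi_\ell$ is a finite combination of shifts of $\phi_n(M\cdot)$. So the bound on smoothness follows from Theorem~\ref{thm:main}(ii) and (iv).
\end{proof}

We do not know whether a bank as in Theorem~\ref{thm:min}(ii) with $L=3$ can have arbitrarily many vanishing moments.

\appendix
\section{Proof of Proposition~\ref{pro:key}}\label{sec:app}

Let $n\ge2$. Then $G(1/3)\le G_2(1/3)=5/32$, so the number
\[
\beta:=-\big[\log\big(G(1-2G)\big)\big]'(\tfrac13)=h(\tfrac13)\,\frac{1-4G(1/3)}{1-2G(1/3)}
\]
satisfies $0<\beta<h(1/3)$. We shall choose constants $0<B\le A$ with $\eta:=\beta-\frac32(A+B)\ge0$ and take
\[
V(x,y):=Ax+By-\eta\,(\tfrac13-y)_+,
\]
where $t_+:=\max(t,0)$.

\medskip
\emph{Step 1: reduction to $r=0,2,3$.}
Put $E_r:=V(z)-V(\Phi_rz)$. By \eqref{Phi}, the last term of $V$ contributes $\frac\eta2(x_r-\frac13)_+-\eta(\frac13-y)_+$ to $E_r$. For $r=1$ this is at most $\eta(y-\frac13)$. Using $0\le x\le y\le1/2$ and $B\le A$, we obtain
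\begin{align}
E_0&\le A(2x-y)+B\big(y-\tfrac{1-x}2\big)+\tfrac\eta2(x-\tfrac13)_+,\label{E0}\\
E_1&\le A\big(\tfrac x2+y-\tfrac12\big)+\big(\tfrac32B+\eta\big)(y-\tfrac13)\le\beta(y-\tfrac13),\label{E1}\\
E_2&\le A\tfrac{3x-y}2+B\big(y-\tfrac{1-x}4\big)+\tfrac\eta{12}+\tfrac\eta4x\le\tfrac\eta{12}+\tfrac{7A+\eta}4\,x,\label{E2}\\
E_3&\le A\tfrac{3x+2y-1}4+B\tfrac{5y-1}4+\tfrac\eta{12}+\tfrac\eta4y\le\tfrac\eta{12}+\tfrac{A+B}4(5y-1)+\tfrac\eta4y.\label{E3}
\end{align}
In \eqref{E2} we used $(B-A/2)y\le B/4$.

By \eqref{m} and log-concavity, $W_1\le G(y)(1-2G(y))\le\lambda_1^2e^{-\beta(y-1/3)}$. Hence \eqref{E1} gives
\begin{equation}\label{th1}
\theta_1\le(\lambda_1/\lambda)^2\le1.
\end{equation}

Now let $r\ge2$, so that $x_r\ge1/2$. By Lemma~\ref{lem:G},
\[
\frac{G(x_{r+2})}{G(x_r)}\le\Big(\frac{\cos(\pi x_{r+2}/2)}{\cos(\pi x_r/2)}\Big)^{2n}=\Big(2\cos\frac{\pi(1-x_r)}4\Big)^{-2n}\le(2+\sqrt2)^{-n}.
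\]
Moreover, $\Phi_{r+2}z=\frac12\Phi_rz$ in the coordinates $(x,y)$, and both coordinates of $\Phi_rz$ are at most $1/4$. Thus $E_{r+2}-E_r\le(A+B+\eta)/8$, and
\begin{equation}\label{gamma}
\theta_{r+2}\le\gamma\,\theta_r\quad(r\ge2),\qquad\gamma:=\lambda^{-2}(2+\sqrt2)^{-n}e^{(A+B+\eta)/8}.
\end{equation}
It therefore suffices to prove that $\theta_0,\theta_2,\theta_3\le1$ and $\gamma<1$, and to estimate $\Theta$ for large $n$. Indeed, $\gamma<1$ implies that $\Theta$ is finite and that $\lambda^2>(2+\sqrt2)^{-n}>4^{-n}$.

\medskip
\emph{Step 2: the constants for $n\ge9$.}
With $\epsilon<0.0003$ as in \eqref{eps}, let
\[
\alpha:=g(\tfrac15)/\lambda_0,\qquad A:=\tfrac25(1+2\epsilon)\alpha,\qquad B:=\tfrac25(1-3\epsilon)\alpha.
\]
By \eqref{eps}, $h(1/5)\le\alpha\le h(1/5)/(1-\epsilon)$. By \eqref{h},
\[
1.02n\le h(\tfrac15)\le1.425n,\qquad1.813n\le h(\tfrac13)\le2.069n.
\]
Since $G=g/h$, it follows that
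\[
1.753\,c_n(\tfrac34)^n\le G(\tfrac13)\le2c_n(\tfrac34)^n<0.0142,\qquad G(\tfrac12)\le\sqrt2\,c_n2^{-n}.
\]
These bounds give
\begin{equation}\label{const}
0.407n\le B\le A\le0.571n,\qquad1.75n\le\beta\le2.069n,\qquad0<\eta\le0.85n.
\end{equation}
They also give $\lambda^2\ge\lambda_1^2\ge1.7\,c_n(3/4)^n$. As $c_n\ge1/(4\sqrt n)$ and $n\ge9$, we get
\begin{equation}\label{lam}
\lambda^{-2}G(\tfrac12)\le(\tfrac23)^n\le e^{-0.405n},\qquad\lambda^{-2}\le e^{0.505n}.
\end{equation}

\medskip
\emph{Step 3: the case $r=0$ for $n\ge9$.}
Pr\'ekopa's theorem \cite{P} states that marginals of log-concave functions are log-concave. Since $g$ is log-concave, so is $W_0(x,y)=\int_x^{2y-x}g(t)\,dt$ on $\Delta$. The tangent plane of $\log W_0$ at $(1/5,2/5)$ yields
\[
\log\frac{W_0(x,y)}{\lambda_0}\le-(1+\epsilon)\alpha(x-\tfrac15)+2\epsilon\alpha(y-\tfrac25)=-A(2x-y)-B\big(y-\tfrac{1-x}2\big).
\]
By \eqref{E0}, $W_0e^{E_0}\le\lambda_0$ when $x\le1/3$.

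When $x\ge1/3$, we use $y\ge x$ and $B\le A$ in \eqref{E0} to get
\[
E_0\le\tfrac A3+\big(A+\tfrac32B+\tfrac\eta2\big)(x-\tfrac13)\le\tfrac A3+h(\tfrac13)(x-\tfrac13).
\]
Since $W_0\le G(x)$ and $G$ is log-concave, $W_0e^{E_0}\le G(1/3)e^{A/3}$. Now $h\ge h(1/5)$ on $[1/5,3/10]$, and by \eqref{h}, $h\ge1.6n\ge1.1h(1/5)$ on $[3/10,1/3]$. Therefore
\[
\log\frac{G(1/5)}{G(1/3)}=\int_{1/5}^{1/3}h(t)\,dt\ge0.1366\,h(\tfrac15),\qquad\mbox{while}\qquad\tfrac A3\le0.1335\,h(\tfrac15).
\]
Hence $G(1/3)e^{A/3}\le e^{-0.003h(1/5)}G(1/5)\le(1-\epsilon)G(1/5)\le\lambda_0$. This proves $\theta_0\le1$.

\medskip
\emph{Step 4: the cases $r\ge2$ for $n\ge9$.}
By \eqref{h}, $h\ge\pi n$ on $[1/2,1)$. So $W_2\le G(1/2)e^{-\pi nx/2}$ and $W_3\le G(1/2)e^{-\pi ny/2}$. By \eqref{const}, the slopes in \eqref{E2} and \eqref{E3} satisfy
\[
\tfrac{7A+\eta}4\le1.22n<\tfrac{\pi n}2,\qquad\tfrac54(A+B)+\tfrac\eta4=\tfrac78(A+B)+\tfrac\beta4\le1.52n<\tfrac{\pi n}2.
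\]
Consequently,
\begin{equation}\label{th23}
\theta_2\le\lambda^{-3}G(\tfrac12)\,e^{\eta/12},\qquad\theta_3\le\lambda^{-4}G(\tfrac12)\,e^{\eta/12-(A+B)/4}.
\end{equation}
Here $\eta/12\le0.071n$ and $(A+B)/4\ge0.203n$. Also $A+B+\eta\le\beta$. With \eqref{lam} we obtain
\[
\theta_2\le e^{-0.08n},\qquad\theta_3\le e^{-0.03n},\qquad\gamma\le e^{-0.4n}.
\]

To estimate $\Theta$, we use $\lambda\ge\lambda_0$. By \eqref{eps} and \eqref{asy}, $\lambda^{-1}=\mathcal O(\sqrt n\,e^{0.1004n})$. Since $G(1/2)\le2^{-n}$, \eqref{th23} gives $\theta_2+\theta_3=\mathcal O(e^{-0.3n})$. By \eqref{th1} and \eqref{asy},
\[
\theta_1=\mathcal O\Big(\sqrt n\,\Big(\frac{3}{4\cos^4(\pi/10)}\Big)^n\Big),\qquad\frac3{4\cos^4(\pi/10)}=0.9167\ldots.
\]
Thus $\Theta-1\le\theta_1+(\theta_2+\theta_3)/(1-\gamma)=\mathcal O(0.92^n)$.

\medskip
\emph{Step 5: the range $2\le n\le8$.}
Take $A=B=\beta/3$, so that $\eta=0$. By \eqref{m}, \eqref{E0}, \eqref{E2} and \eqref{E3}, we have $\theta_r\le\max_{[0,1/2]}f_r$ for $r=0,2,3$, where
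\begin{align*}
f_0(t)&:=\lambda_1^{-1}G(t)\,e^{A(5t-1)/2},\\
f_2(t)&:=\lambda_1^{-3}\big(1-G(t)\big)G(\tfrac{1+t}2)\,e^{7At/4},\\
f_3(t)&:=\lambda_1^{-4}\big(1-2G(t)\big)\big(1-G(t)\big)G(\tfrac{1+t}2)\,e^{A(5t-1)/2}.
\end{align*}
These functions are log-concave, so one tangent line bounds each of them. Precisely, for a point $t_r\in[0,1/2]$ and $d_r:=(\log f_r)'(t_r)$,
\[
\max_{[0,1/2]}f_r\le K_r:=f_r(t_r)\exp\max\big(-d_rt_r,\ d_r(\tfrac12-t_r)\big).
\]
We take $t_2=0$, $t_3=1/3$, and $t_0$ as in Table~\ref{tab:2}. Every entry of the table is an elementary expression, evaluated from \eqref{G} and the formula for $g$. The table shows that $K_0,K_2,K_3$ and $\gamma$ are smaller than $1$ in all seven cases. This completes the proof.\qed

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|cccc|ccc|ccc|c|}\hline
$n$&$A$&$t_0$&$f_0(t_0)$&$d_0$&$K_0$&$f_2(t_2)$&$d_2$&$K_2$&$f_3(t_3)$&$d_3$&$K_3$&$\gamma$\\\hline
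2&0.890&0&0.977&$-0.13$&0.98&0.825&0.33&0.98&0.870&$-0.37$&0.99&0.998\\
3&1.707&1/5&0.797&$-0.75$&0.93&0.530&0.71&0.76&0.505&$-1.61$&0.87&0.47\\
4&2.478&1/5&0.782&$-0.09$&0.80&0.372&0.93&0.60&0.297&$-2.90$&0.79&0.23\\
5&3.217&1/5&0.782&0.55&0.93&0.273&1.05&0.47&0.174&$-4.19$&0.71&0.11\\
6&3.930&1/4&0.808&$-0.24$&0.86&0.205&1.09&0.36&0.101&$-5.48$&0.64&0.06\\
7&4.623&1/4&0.841&0.09&0.87&0.156&1.07&0.27&0.059&$-6.76$&0.57&0.03\\
8&5.300&1/4&0.878&0.39&0.97&0.120&1.00&0.20&0.034&$-8.03$&0.50&0.02\\\hline
\end{tabular}
\caption{Data for Step 5. The columns $K_0,K_2,K_3$ and $\gamma$ contain upper bounds, with $\lambda\ge\lambda_1$ used for $\gamma$. The other decimal entries are rounded.}\label{tab:2}
\end{table}

\end{document}
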